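\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\half}{\tfrac12}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}

\title{Arbitrarily hard unknots in the cubic lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct unknotted polygons with $n$ edges in the cubic lattice that cannot
be untied by local moves unless at least $cn^{1/3}$ additional edges are
allowed. The same barrier occurs in every tame knot class. For BFACF moves this
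settles a problem of Ozawa: the minimax excess is unbounded.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Computer searches by M.~Ozawa \cite{ozawa} show that a polygon in the cubic
lattice may have to grow before local moves can shrink it. In the computed
examples it has to grow very little. Certain trefoils with $26$ edges need four
additional edges on their way to a shortest trefoil, and an unknot with $64$
edges needs two on its way to the unit square. Whether arbitrarily many
additional edges can be necessary is left open in \cite{ozawa}.

We show that they can, already for the unknot, and for every system of moves of
bounded range. A \emph{polygon} $P$ is a simple closed curve made of unit edges
of the cubic lattice, and $|P|$ is the number of its edges. A \emph{BFACF move}
\cite{acf,bf} replaces one, two or three consecutive sides of a unit square by
the remaining sides, provided that the result is again a polygon. The
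\emph{minimax excess} of $P$ is
\[
e(P):=\min_{(P_i)}\ \max_i |P_i|-|P|,
\]
where $(P_i)$ ranges over all sequences of BFACF moves that lead from $P$ to a
shortest polygon of its knot class.

\begin{rem}
1.\, The excess is finite, since any two polygons in the same knot class are
related by BFACF moves, as shown by Janse van Rensburg and Whittington
\cite{jw}.

2.\, Ozawa \cite{ozawa} constructs in every tame knot class arbitrarily long
\emph{frozen} polygons, which admit only lengthening moves. They satisfy
$e(P)\ge2$. Frozen self-avoiding walks for length-preserving moves go back to
Madras and Sokal \cite{ms}.

3.\, Arc presentations of the unknot can be simplified monotonically by a
theorem of Dynnikov \cite{dynnikov}. His moves do not have bounded range.
\end{rem}

Two polygons differ by an \emph{$r$-move} if one is carried to the other by an
ambient isotopy supported in an axis-parallel cube of side length $r$. Every
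BFACF move is a $2$-move. Our main result is the following.

\begin{thm}\label{thm:main}
Let $\K$ be a tame knot class, for instance the unknot, and let $r\ge2$. There
are constants $c,C>0$ such that for every sufficiently large even $n$ there is
a polygon $P\in\K$ with $|P|=n$ and with the following property. If a sequence
of $r$-moves starts at $P$ and all its polygons have at most $n+cn^{1/3}$
edges, then all of them have at least $n-C$ edges.
\end{thm}

\begin{cor}
Every tame knot class contains, for all large even $n$, a polygon $P$ with $n$
edges and $e(P)>cn^{1/3}$. In particular, the minimax excess of lattice unknots
is unbounded.
\end{cor}

Thus no rule that uses local moves and a bounded supply of spare edges can
untie all lattice unknots. We do not know whether the exponent $1/3$ is
optimal.

Our polygons are far from frozen, and most of their corners can be flipped at
no cost. They contain square bundles of parallel strands around which another
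part of the polygon is tightly wound. Local moves cannot shift such a bundle
sideways without first loosening many turns of the winding, and this has to be
paid for before any length is gained. We arrange six coils so that they hold
each other in place in this way.

Theorem~\ref{thm:main} is a lattice counterpart of the Gordian unknot problem,
which asks for a thick unknotted rope that cannot be untied without increasing
its length. Piera\'nski, Przyby\l{} and Stasiak \cite{pps} proposed numerical
candidates, and Coward and Hass \cite{ch} proved that Gordian split links
exist. We borrow two ideas from these works. A doubled rope can be tangled at
will without becoming knotted, and a loop can be trapped by a bulky object over
which it would have to pass. The problem for ropes is still open; see
\cite{diagrams}. Our argument does not apply to it, because a rope can move all
its parts at once.

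The paper is organized as follows. Section~\ref{sec:marked} expresses the
length of a polygon through the positions of marked vertices. In
Section~\ref{sec:construction} we build and mark the polygon $P$. In
Section~\ref{sec:locked} we define locked polygons, bound their length from
below (Lemma~\ref{lem:sharp}), and show that they stay locked under cheap moves
(Theorem~\ref{thm:stable}). Two counting lemmas are deferred to the appendix.

\section{A length formula for marked polygons}\label{sec:marked}

We work with the lattice $(\Z+\half)^3$. Distances are measured in the maximum
norm, and all curves are oriented.

\begin{defin}
A \emph{marking} of a closed curve is a finite set of points $p$ on it, the
\emph{markers}, together with vectors $\nu_p\in\{0,\pm e_1,\pm e_2,\pm e_3\}$.
For each $i$ there must be markers with $\nu_p=\pm e_i$, and their signs must
alternate along the curve. The \emph{span} of $p$ is the arc through $p$ that
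joins the two adjacent markers.

On a polygon $Q$ the markers are required to be vertices. An edge parallel to
$e_i$ is \emph{backward} if it has direction $-\nu_p$, where $p$ is the next
marker with $\nu_p=\pm e_i$. We write $b(Q)$ for the number of backward edges
and set
\[
\Phi(Q):=2\sum_p\langle p,\nu_p\rangle .
\]
\end{defin}

\begin{lem}\label{lem:length}
Every marked polygon $Q$ has the following properties.
\begin{enumerate}
\item[\rm (i)] $|Q|=\Phi(Q)+2b(Q)$.
\item[\rm (ii)] An arc without interior markers stays within distance $b(Q)$ of
the axis-parallel box spanned by its endpoints.
\item[\rm (iii)] If $v$ lies on the span of $p$, then this span contains at
least $\langle v-p,\nu_p\rangle$ backward edges parallel to $\nu_p$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $q,p$ be successive markers with $\nu_p=-\nu_q=\pm e_i$. Between them the
number of edges parallel to $e_i$ is $\langle p-q,\nu_p\rangle$ plus twice the
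number of backward ones. Summation gives (i). Parts (ii) and (iii) hold because
$\langle\,\cdot\,,\nu_p\rangle$ decreases between $q$ and $p$ only along
backward edges.
\end{proof}

\section{Construction of the polygon}\label{sec:construction}

Fix $\K$ and $r$. We write $O(1)$ for quantities bounded in terms of $\K$ and
$r$ only. Let $m$ be a large integer, put
\[
D=100m,\qquad h=1000D,\qquad w=2h,\qquad R=10h,\qquad \rho=R+w-\half,
\]
and let $L\ge1000h$ be an integer. The lattice isometry
\[
g(x,y,z):=(L-y,\,z,\,x)
\]
has order six and permutes the faces of the cube $[0,L]^3$ cyclically. The
closed $D$-neighbourhoods of the six face planes are called \emph{slabs}. We
describe one sixth of the polygon; the rest consists of its images under the
powers of $g$. Compass directions refer to the $(x,y)$-plane, and $z$ is called
the \emph{level}.

\subsection*{The coil}
The \emph{coil} $\Gamma$ runs once around the square $\max(|x|,|y|)=q$ for each
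of the $w$ radii $q=R+\half,\dots,\rho$ and in each of the $w$ levels $|z|<h$.

Its lower half starts at $(\rho,\rho,-h+\half)$ and runs clockwise. It spirals
inwards in the first level, outwards in the second, and so on. All transitions
take place in the north-east. Within a spiral, the north side of radius $q$ is
joined to the east side of radius $q\pm1$ at $(q\pm1,q)$. An inward spiral ends
at $(R-\half,R+\half)$ and is followed by the steps $-e_2,e_3,e_1$. An outward
spiral ends at $(\rho,\rho)$, where the curve steps up to the next level. As
$h$ is even, the lower half ends at $(\rho,\rho,-\half)$.

The upper half is the image of the lower half under
$(x,y,z)\mapsto(x,-y,z+h)$, with its first side shortened so that it starts at
$(\rho,-h-\frac32,\half)$. The two halves are joined by the \emph{loop}. From
$(\rho,\rho,-\half)$ it goes east to $x=L+\rho+2$, south to $y=-h-\frac32$ and
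west to $x=\rho+1$, and then it takes the steps $e_3,-e_1$.

The \emph{connector} joins the endpoint $(\rho,-\rho,h-\half)$ of $\Gamma$ to
the starting point $(L-\rho,-h+\half,\rho)$ of $g\Gamma$. It consists of four
segments with directions $e_1,e_3,e_2,e_1$, the middle two lying at
$x=\lfloor L/2\rfloor+\half$. It meets no slab.

\subsection*{The stations}
The coil has four \emph{stations} $\sE,\sW,\sN,\sS$, one for each side. They
carry the respective coordinates
\[
(s,t,\zeta)=(x,z,y),\quad(-x,z,y),\quad(y,z,x),\quad(-y,z,x).
\]
At each station the coil makes $w^2$ straight \emph{passages} through the prism
\[
\Pi=\{R<s<R+w,\ |t|<h\}.
\]
The faces $s=R$, $s=R+w$, $t=h$ and $t=-h$ of $\Pi$ are called \emph{inner},
\emph{outer}, \emph{upper} and \emph{lower}. The \emph{rim} of the station is
the boundary of the square
$[R-\half,R+w+\half]\times[-h-\half,h+\half]$ in the $(s,t)$-plane. All these
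notions are transported to the other five coils by $g$.

The coils $g\Gamma$ and $g^{-1}\Gamma$ cross the bottom slab $|z|\le D$ at the
stations
\[
\sX_1=g\sN,\qquad \sX_2=g\sS,\qquad \sY_1=g^{-1}\sE,\qquad \sY_2=g^{-1}\sW .
\]
The stations $\sX_1,\sX_2$ lie west and east of $(L,0)$ and have $t=y$. The
stations $\sY_1,\sY_2$ lie south and north of $(0,L)$ and have $t=x$. All four
have $\zeta=z$. Let $Z$ be the boundary of the rectangle $|x-L|\le\rho+2$,
$|y|\le h+\frac32$. It surrounds $\sX_1$ and $\sX_2$.

\subsection*{The fingers}
To each of these four stations we assign a route in the $(x,y)$-plane. Every
route begins by going north from $(h+\half,\rho)$ to the rim of $\sY_1$. It
ends by following the south side of that rim, continuing east to $x=L-\rho-2$,
and going south to the north-west corner of $Z$. In between it behaves as
follows, always following rims counterclockwise.
\begin{itemize}
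\item The route of $\sY_1$ circles the rim of $\sY_1$, passing its north side
$m$ times.
\item The route of $\sY_2$ continues north and circles the rim of $\sY_2$,
passing its north side $m$ times. It returns south along $x=-h-\half$.
\item The route of $\sX_i$ circles the rim of $\sY_1$ once. It goes east and
then south to the west side of the rim of $\sX_i$, and circles that rim,
passing its south side $m$ times. It leaves northwards along the east side,
turns west, and follows the north and west sides of the rim of $\sY_1$.
\end{itemize}

Number the routes by $j=1,\dots,4$ and put $\lambda_j=-10jm+\half$. In this
level the coil spirals inwards. Remove from its outermost north side the edge
between $x=h+\half$ and $x=h+\frac32$, and insert a \emph{finger}, built as
follows. An outgoing strand follows the $j$-th route, starting in level
$\lambda_j$. A returning strand runs one level above it, and rejoins the coil
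from $(h+\half,\rho+1,\lambda_j+1)$ by the steps $e_1,-e_3,-e_2$.

Whenever the route passes the north side of the rim of some $\sY_i$ or the
south side of the rim of some $\sX_i$, both strands drop by two levels. The
upper strand drops one step further along the route than the lower one. On each
rim every drop takes place two steps earlier than the previous one, so that
successive turns are disjoint. The two strands bound a strip of unit squares.

At the end of the route the outgoing strand runs counterclockwise around $Z$.
One step before closing up it rises by one level and joins the returning
strand. This part of the finger is its \emph{collar}. The four fingers occupy
disjoint ranges of levels in the bottom slab, all below the loop.

\begin{lem}\label{lem:unknot}
The six coils with their loops, connectors and fingers form an unknotted
polygon $P_0$.
\end{lem}

\begin{proof}
By construction, self-intersections could only occur between fingers or loops
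of different slabs. Those of $\Gamma$ meet the slabs $|x|\le D$ and $|y|\le D$
only near $g^{-1}\Gamma$ and $g\Gamma$, whereas those belonging to these two
slabs meet the bottom slab only near $\Gamma$. In the slab $|x-L|\le D$ the
fingers and the loop of $\Gamma$ satisfy $|y|\ge h+\frac32$. Of the fingers and
the loop belonging to that slab, only the $g^2$-image of the finger of $\sY_2$
reaches the bottom slab, and it does so at $|y|=h+\half$. The slab $|y-L|\le D$
presents the same situation with the roles exchanged. Hence $P_0$ is embedded.

For a finger of $\Gamma$, consider the box over $Z$ that extends from the level
of the collar down to $z=-\rho-2$. Its sides and bottom form a disc. The coil
$g\Gamma$ and the $g^2$-image just mentioned enter the box only through its
top. Apart from the collar, the disc therefore meets only lower fingers of
$\Gamma$. So we can remove the fingers from the lowest to the highest, by
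sliding the collar across the disc and then retracting the strip.

When all $24$ fingers are gone, the loop of $\Gamma$ can be passed underneath
$g\Gamma$ in the same way, and then shrunk in its plane until it is close to
$\Gamma$. Now $\Gamma$, its loop and the adjacent halves of two connectors form
an arc on which $z$ is monotone. This arc lies in the convex set
$\{x,y,z\le L/2\}$, within which it can be straightened with fixed endpoints.
The six images of this set have disjoint interiors. Hence $P_0$ is isotopic to
a hexagon whose vertices lie within distance $\rho$ of those of a planar
regular hexagon with Euclidean side length $L/\sqrt2$. Such a hexagon is
unknotted.
\end{proof}

Let $P\in\K$ arise from $P_0$ by replacing a segment in the middle of the first
straight part of one connector with a lattice arc of length $O(1)$.

\subsection*{The markers}
On each passage we mark the vertex with $\zeta=\half$. Its value of $t$ in $P$
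is the \emph{nominal level} of this marker. We let $\nu_p$ be the direction of
increasing $s$, with five exceptions on each coil. These are the four
$\sN$-passages that precede a finger and the $\sE$-passage that follows the
loop. There $s$ has no local maximum, and we put $\nu_p=0$. All exceptional
passages have $s=\rho$.

A \emph{bar} is a maximal arc of a finger or of the loop of $\Gamma$ on which
$x$ or $y$ is constant, and at which that coordinate changes its direction. The
outgoing strands have their bars along the following sides of rims.
\begin{itemize}
\item For the finger of $\sY_i$: east, north, west, south, \dots, west of
$\sY_i$.
\item For the finger of $\sX_i$: east, north, west of $\sY_1$; then south,
east, north, west, \dots, east of $\sX_i$; then north, west of $\sY_1$.
\end{itemize}
They are followed by the south and east sides of $Z$, and then by the same list
in reverse order without its first entry. The loop has an east bar and a south
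bar. We assign the bars on $Z$ and on the loop to $\sX_2$.

Thus every bar runs along a whole face of a station, and we call it inner,
outer, upper or lower accordingly. We mark a vertex of the bar next to the
middle of this face, and let $\nu_p$ be the exterior normal of the face.
Markers on the other five sixths are obtained by applying $g$.

The only local extrema of the coordinates on $P_0$ that remain unmarked are
those of the level within a finger. They come in pairs, so we have indeed
defined a marking. Each finger has $2m+O(1)$ backward edges, whence
\begin{equation}\label{eq:bP}
b(P)=48m+O(1).
\end{equation}

Each marker belongs to a station. Its \emph{gate} is the set of points that lie
within distance $L/4$ of the centre of the coil of that station and satisfy
\[
\begin{array}{ll}
s>h,\ |\zeta|<h/2 & \text{for a passage},\\
|t|<h/2 & \text{for an inner or outer bar},\\
t>h/2,\text{ respectively } t<-h/2 & \text{for an upper, respectively lower bar}.
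\end{array}
\]

\begin{lem}\label{lem:gates}
Adjacent markers have disjoint gates. Moreover, the following holds in the
coordinates of the station of a marker $p$.
\begin{enumerate}
\item[\rm (i)] If $p$ marks a passage, one adjacent gate lies in $\{\zeta>D\}$
and the other in $\{\zeta<-D\}$.
\item[\rm (ii)] If $p$ marks an inner or outer bar, both adjacent gates lie in
$\{|t|>h/2\}$.
\item[\rm (iii)] If $p$ marks an upper bar, both adjacent gates lie in
$\{t<h/2\}$. For a lower bar they lie in $\{t>-h/2\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Adjacent markers belonging to stations of the same coil are of two kinds.
Either they mark passages at neighbouring stations, where the $s$ of one is
$\pm\zeta$ of the other. Or one marks an inner or outer bar and the other an
upper or lower bar. In both cases the claims are immediate. Up to symmetry and
order, the remaining pairs are
\begin{itemize}
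\item an $\sN$-passage and an east bar of $\sY_i$ or of the loop;
\item an $\sE$-passage and a north bar of $\sY_i$ or the south bar of the loop;
\item a west bar of some $\sY_i$ and a south bar of some $\sX_j$ or a bar on $Z$;
\item a north bar of $\sY_1$ and an east bar of $\sX_i$;
\item the last $\sS$-passage and the first $g\sE$-passage.
\end{itemize}
Their gates lie near different vertices of the cube. The inequalities are read
off from the definition of the gates, since $t=x$ and $y\ge3L/4$ at $\sY_i$,
while $t=y$ and $x\ge3L/4$ at the stations of $g\Gamma$.
\end{proof}

\section{Locked polygons}\label{sec:locked}

From now on all marked curves carry the same cyclic list of markers as $P$. On
such a curve a \emph{rod} is the span of a passage marker, from which it
inherits its station and nominal level. A \emph{finger} or \emph{loop} is the
arc between the two passage markers that enclose the corresponding bar markers.
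The \emph{section} of a coil is the arc from the last passage marker of the
preceding coil to the first passage marker of the following coil. Levels on a
section are measured by the coordinate $t$ of its coil. An edge of the section
parallel to the $t$-axis is backward exactly if it descends.

\begin{defin}\label{def:locked}
An embedded marked curve is \emph{admissible} if the following holds.
\begin{enumerate}
\item[(A1)] Every marker lies in its gate.
\item[(A2)] The $j$-th finger of each coil satisfies $|t-\lambda_j|<4m$, and
each loop satisfies $|t|<D$.
\item[(A3)] A rod of nominal level $\lambda$ satisfies $t>\lambda-D$ if
$\lambda-D>-h$, and $t<\lambda+D$ if $\lambda+D<h$.
\end{enumerate}
On a polygon, the passage markers of a station are \emph{in place} if they lie
in $\Pi$ and share one value of $\zeta$ with $|\zeta|\le D$. They then fill a
cross-section of $\Pi$. A bar marker is \emph{in place} if it lies beyond the
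plane of its face, is within distance $L/8$ of the centre of the coil of its
station, and, for an inner or outer bar, satisfies $|t|<h/4$.

A marked polygon is \emph{locked} if all its markers are in place and it is
joined to $P$ by an isotopy of admissible marked curves.
\end{defin}

Clearly $P$ is locked. Suppose that all markers of $Q$ are in place. The
\emph{surplus} of a bar marker $p$ is the distance by which it lies beyond the
rim in direction $\nu_p$. This is a nonnegative integer. Let $a(Q)$ be the sum
of all surpluses, and put $\Phi_0:=\Phi(P)-2a(P)$. At each station the sum of
$s$ over all passage markers is the same as in $P$, and in $P$ the exceptional
markers have the largest possible $s$. Lemma~\ref{lem:length} therefore gives
\begin{equation}\label{eq:lower}
|Q|\ge\Phi_0+2a(Q)+2b(Q).
\end{equation}
Put $k:=10^{-6}m$. By \eqref{eq:bP} and $a(P)=O(1)$ we have
$|P|=\Phi_0+96m+O(1)$. For large $m$ it follows that
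\begin{equation}\label{eq:weak}
a(Q)+b(Q)\le48m+k\qquad\text{whenever } |Q|\le|P|+k .
\end{equation}

The next lemma is the only place where the isotopy in
Definition~\ref{def:locked} is used. A \emph{turn} is an arc from an upper
marker to the next upper marker, or from a lower marker to the next lower
marker, within the part of a finger that circles its station in $P$.

\begin{lem}\label{lem:link}
Let the marked polygon $Q$ be joined to $P$ by an isotopy of admissible marked
curves. Let $\gamma$ be a rod of nominal level $\lambda$ at some station.
\begin{enumerate}
\item[\rm (i)] Let $p$ mark a bar at this station. Assume $|\lambda|<h/8$ for
an inner or outer bar, $\lambda>7h/8$ for an upper bar, and $\lambda<-7h/8$ for
a lower bar. Then the span of $p$ contains a vertex $v+i\nu_p$, where $v$ is a
vertex of $\gamma$ and $i\ge1$.
\item[\rm (ii)] Let $\alpha$ be a turn at this station, between upper markers
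if $\lambda<0$ and between lower markers if $\lambda>0$. Let $J$ be an interval
with endpoints in $\Z+\half$. If $\zeta\in J$ on $\alpha$, and $\alpha$ projects
into the closed square bounded by the rim, then $\gamma$ has a vertex in $\Pi$
with $\zeta\in J$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\alpha$ be the span of $p$, and consider the singular surface
$\alpha-[0,\infty)\nu_p$. Throughout the isotopy it lies in the slab
$|\zeta|\le D$ by (A2), while the ends of $\gamma$ lie outside this slab by
Lemma~\ref{lem:gates}(i). The boundary of the surface consists of $\alpha$ and
two rays. The rod avoids $\alpha$ because the curve is embedded, and it avoids
the rays by (A3) and Lemma~\ref{lem:gates}(ii),(iii). So the algebraic
intersection number of the rod and the surface is constant.

In $P$ this number is $\pm1$. Indeed, the rod crosses the slab along a straight
line in $\Pi$, while $\alpha$ is monotone in that one of $s,t$ which is
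transverse to $\nu_p$, and runs along the whole face. Hence some point of
$\alpha$ lies on a ray in direction $\nu_p$ starting on $\gamma$. Since both
are disjoint lattice arcs, we may take the two points to be vertices.

(ii) Close $\alpha$ by the straight chord between its ends. The chord avoids
$\gamma$ by (A1) and (A3). As in (i), every surface in the slab that spans the
closed curve has intersection number $\pm1$ with $\gamma$. Take the cone from a
point of the central axis of $\Pi$ whose $\zeta$-value is attained on $\alpha$.
Apart from its boundary, the cone projects strictly inside the rim. An edge of
$\gamma$ that meets it therefore has an endpoint in $\Pi$ with $\zeta\in J$.
\end{proof}

We now show that the fingers use up almost all of the $48m$ backward edges
allowed by \eqref{eq:weak}. Call an integer $\tau$ with $|\tau|<h$ \emph{clean}
for a section if no backward edge of that section crosses the plane $t=\tau$.

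Let $Q$ be locked. For a finger $f$ attached at level $\lambda_f$, let $I_f$ be
the smallest interval containing $\lambda_f$ and all levels of $f$. Both ends
of $f$ have nominal level $\lambda_f$. So by Lemma~\ref{lem:levels}(i) in the
appendix, none of the $|I_f|$ integers $\tau\in I_f$ is clean. For each of them
choose one backward edge of the section that crosses $t=\tau$, and call it
\emph{charged}. No edge is charged twice, because the intervals of one section
are disjoint by (A2), and overlapping sections have different $t$-axes. Thus
\begin{equation}\label{eq:split}
b(Q)=\sum_f|I_f|+b'(Q),
\end{equation}
where $b'(Q)$ is the number of uncharged backward edges.

\begin{lem}\label{lem:sharp}
Let $Q$ be locked with $|Q|\le|P|+k$. Then
\[
|Q|\ge|P|-O(1),\qquad a(Q)+b'(Q)\le3k,\qquad |I_f|\le3m\ \text{ for all } f.
\]
Moreover, $|t-\lambda_f|<\frac72m$ on each finger $f$ and on the two rods
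centred at its ends.
\end{lem}

\begin{proof}
We omit the argument $Q$. At its own station each finger $f$ has at least
$2m-2$ inner and at least $2m-2$ outer bar markers. Call such a marker $p$
\emph{loose} if its span reaches beyond the rim in direction $\nu_p$, and let
$\ell_f$ be the number of loose markers. By Lemma~\ref{lem:length}(iii), a
loose marker has positive surplus or has a backward edge parallel to $\nu_p$ in
its span. Such an edge is uncharged, and these spans have no common edges.
Therefore $\sum_f\ell_f\le a+b'$.

Take the rods $\gamma_{\rm in}$ and $\gamma_{\rm out}$ provided by
Lemma~\ref{lem:good} at the station of $f$. By Lemma~\ref{lem:link}(i), the span
of each inner marker contains a vertex with $s\le R-\half$ whose projection to
the $(t,\zeta)$-plane lies on the projection of $\gamma_{\rm in}$. If the marker
is not loose, this vertex has $s=R-\half$, and we call it the \emph{witness} of
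the marker. Different markers have different witnesses. The projection of
$\gamma_{\rm in}$ is a monotone path with at most two $t$-steps, so
\begin{equation}\label{eq:witness}
\text{at most $|I|+3$ witnesses have $\zeta$ in any given interval $I$.}
\end{equation}
The coordinate $\zeta$ of the station is the level on $f$. Hence at most
$|I_f|+3$ inner markers are not loose. Using $\gamma_{\rm out}$ we get the same
bound for the outer markers. Adding the two bounds yields
\begin{equation}\label{eq:range}
|I_f|\ge2m-5-\ell_f/2 .
\end{equation}
Summing over the $24$ fingers and using \eqref{eq:split}, we obtain
\[
a+b\ge48m-120+\tfrac12(a+b').
\]
With \eqref{eq:lower} this proves the first claim. With \eqref{eq:weak} it
gives $a+b'\le2k+240\le3k$. Applying \eqref{eq:range} to the other $23$ fingers
we find
\[
|I_f|\le48m+k-\big(46m-115-\tfrac32k\big)\le3m .
\]

No charged edge of the section crosses a level $\tau$ with
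$3m<|\tau-\lambda_f|<\frac72m$. Since $b'\le3k$, there is a clean integer of
this kind on each side of $\lambda_f$. The finger and the two rods lie between
passage markers of nominal level $\lambda_f$, so the last claim follows from
Lemma~\ref{lem:levels}(i).
\end{proof}

Call a lattice plane $\zeta=\zeta_0$ with $|\zeta_0|\le D$ \emph{full} for a
station if every rod of the station has a vertex in $\Pi$ in this plane. A
locked polygon has one full plane at each station by definition. The tight
winding produces many more.

\begin{lem}\label{lem:full}
If $Q$ is locked and $|Q|\le|P|+k$, then every station has at least $10^{-4}m$
full planes.
\end{lem}

\begin{proof}
On the outgoing strand of the finger that circles the station, choose at least
$m/6$ disjoint \emph{blocks}, each consisting of four consecutive turns between
upper markers. Discard the at most $3k$ blocks that contain an uncharged
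backward edge or a marker of positive surplus. On a remaining block, $s$ is
monotone between successive inner and outer markers, and $t$ is monotone
between successive upper and lower markers. So its two middle turns project
into the closed square bounded by the rim.

Let $J$ be the range of $\zeta$ on these two turns. They contain a turn of
either type and the span of an inner marker that is not loose. Thus $J$
contains the $\zeta$-value of a witness, and Lemma~\ref{lem:link}(ii) shows that
\begin{equation}\label{eq:visit}
\text{every rod has a vertex in $\Pi$ with $\zeta\in J$.}
\end{equation}
The finger has at most $3m+3k$ descending edges, and hence at most $10m$ edges
parallel to the $\zeta$-axis. So $|J|>200$ for at most $m/20$ blocks, and at
least $m/10$ blocks with $|J|\le200$ remain. By \eqref{eq:witness}, each of
their intervals meets at most $603$ of these intervals. We can therefore select
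at least $m/6030$ pairwise disjoint ones.

An \emph{excursion} is a subarc of a rod that joins two vertices in $\Pi$ and
has interior vertices, all of them outside $\Pi$. It has no interior marker,
and it crosses the plane of some face of $\Pi$ in both directions. One of these
crossings is a backward edge. This edge is uncharged, since a charged edge
crosses a plane within distance $D$ of a parallel face of the cube. So there
are at most $3k$ excursions. The rods also contain at most $3k$ backward edges
parallel to the $\zeta$-axis, because this is not the $t$-axis of any section
that shares an edge with them.

From the selected intervals discard the lowest, the highest, and all those that
contain the $\zeta$-value of an endpoint of an excursion or of one of these
backward edges. At least $m/6030-12k-2\ge10^{-4}m$ intervals are left. Let $J$
be one of them, and let $\gamma$ be a rod. It crosses the layer $\{\zeta\in J\}$
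in a single subarc. By \eqref{eq:visit} it has vertices in $\Pi$ before, on and
after this subarc. As no excursion starts or ends on the subarc, the whole
subarc lies in $\Pi$. Hence every lattice plane in this layer is full.
\end{proof}

\begin{thm}\label{thm:stable}
Let $m$ be sufficiently large. Suppose that $Q$ is locked, that $Q'$ arises
from $Q$ by an $r$-move, and that $|Q|,|Q'|\le|P|+k$. Then $Q'$ can be marked so
that it is locked.
\end{thm}

\begin{proof}
We begin with an observation on sliding markers along a polygon with
$b\le50m$. Suppose that a marker is within distance $r+1$ of being in place,
and that we slide it to a vertex of its span where it is in place. By
Lemma~\ref{lem:length}(ii) it stays in its gate. Since adjacent gates are
disjoint, several markers can be slid at the same time without collisions.
During the slide every rod, finger and loop is contained in the union of its
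initial and final versions. So (A2) and (A3) need only be checked at the
beginning and at the end.

\emph{Step 1.} The cube supporting the move meets at most $r+1$ lattice planes
of each direction. By Lemma~\ref{lem:full}, each station has a full plane that
misses the cube. Slide the passage markers of $Q$ into $\Pi$ in these planes.
Afterwards all markers are in place, so \eqref{eq:weak} holds again. By
Lemma~\ref{lem:levels}(ii) and the last claim of Lemma~\ref{lem:sharp}, the
conditions (A2) and (A3) hold with a margin of at least $m/2$. Thus $Q$ is
locked with the new marking.

\emph{Step 2.} Apply the ambient isotopy of the move, carrying the markers
along, and then push each marker along $Q'$ to a nearest vertex. No passage
marker moves. At most $(r+1)^3$ bar markers move, each by at most $r+1$.
Because of the margins, the curve remains admissible. The quantity $\Phi$
changes by $O(1)$. As $\Phi(Q)\ge\Phi_0$, Lemma~\ref{lem:length}(i) gives
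$b(Q')\le50m$.

\emph{Step 3.} Let $p$ be a marker that has moved. Lemma~\ref{lem:good} applies
to $Q'$. Use Lemma~\ref{lem:link}(i) with $\gamma_{\rm in}$, $\gamma_{\rm out}$,
$\gamma_+$ or $\gamma_-$, according as $p$ is inner, outer, upper or lower. We
obtain a vertex $p'$ of the span of $p$ that lies beyond the plane of the face.

The coordinates of $p'$ transverse to $\nu_p$ are those of a vertex of the rod
in the slab $|\zeta|\le D$. In particular, $|t|<h/4$ at $p'$ for an inner or
outer bar, by (A3). In direction $\nu_p$ the vertex $p'$ lies at most
$a(Q)+r+1+b(Q')$ beyond the rim, by Lemma~\ref{lem:length}(iii). So $p'$ is in
place. Slide every such $p$ to $p'$. This does not change the fingers and
loops, and at the end (A3) follows from \eqref{eq:weak} and
Lemma~\ref{lem:levels}(ii). Hence $Q'$ is locked.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $L=1000h$ the length of $P$ is at most a constant times $m^3$. Given a
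large even $n$, choose $m=\lfloor c_1n^{1/3}\rfloor$, where the constant $c_1>0$
is so small that this length is at most $n$. Raising $L$ by one increases the
length by a bounded amount, so we can achieve $0\le n-|P|=O(1)$. We make up the
remaining even difference by a hairpin in the modified connector. Then $|P|=n$.

By Theorem~\ref{thm:stable} and induction, every polygon reached from $P$
through polygons with at most $n+k$ edges can be marked so that it is locked.
By Lemma~\ref{lem:sharp} it has at least $n-O(1)$ edges. Since
$k=10^{-6}m\ge cn^{1/3}$ for some $c>0$, the theorem follows.
\end{proof}

\appendix
\section{Counting arguments for rods}

Throughout this appendix $Q$ is a marked polygon whose markers lie in their
gates and whose passage markers are in place.

\begin{lem}\label{lem:levels}
\mbox{}
\begin{enumerate}
\item[\rm (i)] If $\tau$ is clean for the section of a coil, then the section
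crosses $t=\tau$ exactly once. The crossing comes after all passage markers of
the coil with nominal level below $\tau$, and before all its other passage
markers.
\item[\rm (ii)] Let $b(Q)\le50m$. A rod of nominal level $\lambda$ satisfies
$t>\lambda-60m$ if $\lambda-D>-h$, and $t<\lambda+60m$ if $\lambda+D<h$. Its
marker satisfies $|t-\lambda|<D$. Every loop satisfies $|t|<60m$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The section starts in $\{t<-h\}$, ends in $\{t>h\}$, and never descends
through $t=\tau$. So it crosses this plane once. At each station the markers
fill a cross-section, and exactly $w(\tau+h)$ of them lie below the plane.
These must be the first $w(\tau+h)$ markers of the station, which are those of
nominal level below $\tau$.

(ii) At most $50m$ integers are not clean. If $\lambda-D>-h$, there is
therefore a clean integer in $(\lambda-60m,\lambda-1)$. The rod starts at or
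after a passage marker of nominal level at least $\lambda-1$, so (i) gives the
lower bound. The upper bound and the bound for loops follow in the same way.
For the marker we use in addition that it has $|t|<h$.
\end{proof}

Call a rod \emph{good} if it has no backward edge and both its ends are passage
markers of its own coil. The marker of a good rod is not exceptional. Along a
good rod, $t$ and $\zeta$ are monotone, and $s$ does not increase as one moves
away from the marker. In particular, it satisfies $|t|<h$ and $-D\le s\le\rho$.

\begin{lem}\label{lem:good}
Let $b(Q)\le50m$. Every station has good rods
$\gamma_+,\gamma_-,\gamma_{\rm in},\gamma_{\rm out}$ with the following
properties.
\begin{enumerate}
\item[\rm (i)] On $\gamma_\pm$ we have $t=\pm(h-\half)$, and the nominal level
satisfies $\pm\lambda>7h/8$.
\item[\rm (ii)] The rods $\gamma_{\rm in}$ and $\gamma_{\rm out}$ have
$|\lambda|<h/8$, and each has at most two edges parallel to the $t$-axis.
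\item[\rm (iii)] We have $s\le R+\half$ on $\gamma_{\rm in}$, and $s=\rho$ on
$\gamma_{\rm out}\cap\{|\zeta|\le D\}$.
\end{enumerate}
\end{lem}

\begin{proof}
The rods of one station are disjoint, so at most $60m$ of them are not good.
There are $w$ markers with $t=h-\half$, and the section crosses $t=h-1$ at most
$1+100m$ times. This yields $\gamma_+$, and $\gamma_-$ is found in the same way.
The bound on their nominal levels follows from Lemma~\ref{lem:levels}(ii).

Number the columns of the cross-section by $i=s-R+\half\in\{1,\dots,w\}$. Each
column contains $h/8=125D$ markers with $|t|<h/16$. By
Lemma~\ref{lem:levels}(ii), their rods have $|\lambda|<h/8$ and lie in
$\{|t|<h/16+2D\}$. In this region the section has at most $h/8+4D+1+100m\le131D$
edges parallel to the $t$-axis. Hence at most $44D$ of these rods have three or
more such edges. So each column provides at least $80D$ good rods that satisfy
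(ii). Any of those in column $1$ can serve as $\gamma_{\rm in}$.

It remains to show that few rods leave column $w$ inside the slab. Consider one
side of the plane of the markers, and let $d$ be the distance from this plane.
The set
\[
\Delta=\{\text{vertices on this side with } |t|<h,\ 0\le d\le2D,\
i-d=w-1-2D\}
\]
has $(2D+1)w$ elements. Follow a good rod from its marker to its last vertex
with $d=2D$. At each step $i-d$ stays constant or drops by one. So the rod meets
$\Delta$ if it starts in a column $i\ge w-1-2D$ and ends in a column $i\le w-1$.

This applies to all good ones among the $(2D+1)w$ rods that start in the
columns $w-1-2D,\dots,w-1$. They leave at most $60m$ vertices of $\Delta$
unused. Hence at most $60m$ good rods start in column $w$ and leave it while
$d\le2D$. Taking both sides into account, all but $120m$ good rods of column $w$
have $s=\rho$ throughout the slab. One of them satisfies (ii), and we take it as
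$\gamma_{\rm out}$.
\end{proof}

\end{document}
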